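# Three channels suffice: minimax rates and optimal sampling in boxcar deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pensky and Sapatinas (2010) showed that boxcar deconvolution with $M\gtrsim n^{1/3}$ channels attains the minimax rate of the continuous functional model. They asked whether fewer channels can do so. We prove that three fixed channels attain that rate up to a constant, adaptively, over every Besov ball with $s>1/p$ and in every $L^r$ loss. Almost every triple of widths works. Three is the minimum: one or two channels, even with widths depending on $n$, attain the continuous rate for at most one or two smoothness levels. We also find the minimax rates for one and two badly approximable widths. For one channel they are polynomially faster than the known wavelet rates throughout the sparse zone. Finally, a bounded number of channels suffices for a general class of kernels with zeros.

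## 1. The problem and previous results

Let $\mathbb T=\mathbb R/\mathbb Z$ and let $U\subset(0,\infty)$ be a compact interval of positive length. Let $\gamma$ be a positive measurable function on $U$, bounded above and away from zero. For a real function $f$ on $\mathbb T$ put
$$G_uf(t)=\frac{\gamma(u)}2\int_{-u}^{u}f(t-x)\,dx .$$
This operator has Fourier multiplier $g_m(u)=\gamma(u)\sin(2\pi mu)/(2\pi m)$, with $g_0(u)=\gamma(u)u$. For $\gamma(u)=1/u$ it is motion blur. For $\gamma=1$ it gives the solution at time $u$ of the wave equation with zero initial displacement and initial velocity $f$.

In the **discrete model** with design $\mathbf u=(u_1,\dots,u_M)\in U^M$ we observe
$$y_{li}=G_{u_l}f(i/N)+\epsilon_{li},\qquad 1\le l\le M,\quad 1\le i\le N,\quad n=MN,$$
with independent standard normal errors. We assume $M=o(\sqrt n)$ throughout. In the **continuous model** we observe $G_uf(t)+n^{-1/2}\dot W(u,t)$ on $U\times\mathbb T$, where $\dot W$ is white noise.

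Let $\mathcal B$ be the ball of radius $A$ in the Besov space $B^s_{p,q}(\mathbb T)$, where $1\le p,q\le\infty$ and $s>1/p$. Fix $1\le r\le\infty$. For a random variable $X\ge0$ write $[X]=(\mathbb EX^r)^{1/r}$ if $r<\infty$, and $[X]=\mathbb EX$ if $r=\infty$. The minimax risk is
$$\inf_{\hat f}\sup_{f\in\mathcal B}\big[\,\|\hat f-f\|_r\,\big].$$
We denote it by $R_n(\mathbf u)$ in the discrete model and by $R_n^c$ in the continuous model.

Put $\alpha=2\mathbf u$, and let $\langle x\rangle$ be the sup-norm distance from $x$ to the integer lattice. A design has **type $d$** if, for some $c_0>0$,
$$\langle m\alpha\rangle\ge c_0\,m^{-1/d}\qquad\text{for all }m\ge1 .$$
An $M$-tuple is **badly approximable** (BA) if it has type $M$. By Borel–Cantelli, almost every $M$-tuple has every type $d<M$. A tuple is BA whenever $1,\alpha_1,\dots,\alpha_M$ is a basis of a real number field [S80, Ch. II]. Thus rational translates of $(2^{1/4},2^{1/2},2^{3/4})$ give explicit BA triples in any $U$.

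### Previous results

Define
$$e(\nu)=\min\Big\{\frac{s}{2s+2\nu+1},\ \frac{s-1/p+1/r}{2s-2/p+2\nu+1}\Big\}.$$
The best results I know of are the following.

- For $r<\infty$, the continuous rate is $n^{-e(1)}$ up to logarithms [PS09, PeS09].
- For one BA channel, the $L^2$ rate over Sobolev balls is $n^{-s/(2s+4)}$ [JR04]. Over Besov balls, the WaveD estimator attains $n^{-e(3/2)}$ up to logarithms [JKPR04, KPR07].
- For $M$ BA channels, the upper bound is $n^{-e(1+1/(2M))}$ up to logarithms [DP06; KSW15, Theorem 2]. For every fixed $M$ this is polynomially slower than the continuous rate.
- For $r=2$, the continuous rate is attained with $M\gtrsim n^{1/3}$ equispaced channels [PS10, Theorem 8]. With slowly growing $M$, it is attained up to an unbounded factor $n^{o(1)}$ [PS11].

Section 8 of [PS10] asks whether the continuous rate is attainable when $M=o(n^{1/3})$. It also asks for the best rates and designs when it is not.

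## 2. Results

Put $L=\log n$ and
$$\beta=\frac{s-1/p+1/r}{2s-2/p+3},\qquad \eta=\frac{2s}r-3\Big(\frac1p-\frac1r\Big),\qquad \eta_1=s+\frac{2s}r-4\Big(\frac1p-\frac1r\Big).$$
Here $\eta$ has the sign of $\beta-s/(2s+3)$, and $\eta_1$ has the sign of $\beta-s/(2s+4)$. Define
$$\rho_n=\begin{cases}n^{-s/(2s+3)},&\eta>0,\\ (L/n)^\beta\,L^{(1-p/q)_+/r},&\eta=0,\\ (L/n)^{\beta},&\eta<0.\end{cases}$$
In the middle line the last factor is $1$ when $r=\infty$.

**Theorem 1 (three channels suffice).**

(a) $R_n^c\asymp\rho_n$, and $R_n(\mathbf u)\gtrsim\rho_n$ uniformly over all designs.

(b) If $\mathbf u$ is a fixed design of type $d>2$, then $R_n(\mathbf u)\asymp\rho_n$. This includes almost every triple and every BA tuple with $M\ge3$. The same holds if the widths of $\mathbf u$ are repeated cyclically over any larger number $M_n=o(\sqrt n)$ of channels.

(c) The rate in (b) is attained by an estimator that does not depend on $s,p,q,A$.

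This answers the question of [PS10]. It also shows that BA designs with $M\ge3$ have degree of ill-posedness exactly $1$, where the previous bound was $1+1/(2M)$.

**Theorem 2 (one and two channels).** Let $\mathbf u$ be a fixed BA design. If $M=1$, then
$$R_n(\mathbf u)\asymp\begin{cases}n^{-s/(2s+4)},&\eta_1>0,\\ (L/n)^\beta,&\eta_1<0.\end{cases}$$
If $M=2$, then
$$R_n(\mathbf u)\asymp\begin{cases}(L/n)^{s/(2s+3)},&\eta>0,\ p<\infty,\\ (L^2/n)^{s/(2s+3)},&p=r=\infty,\\ (L/n)^\beta,&\eta<0.\end{cases}$$
In the remaining cases, $\rho_n\lesssim R_n(\mathbf u)\lesssim L\rho_n$.

No fixed design with the same $M$ does better: the ratio of its risk to the displayed rate has positive limit superior.

The remaining cases are $\eta_1=0$ for $M=1$, and, for $M=2$ and $r<\infty$, the cases $\eta=0$ and $p=\infty$. In these I determine the power of $n$ but not the power of the logarithm.

For one channel, the exponent $\min\{s/(2s+4),\beta\}$ is strictly larger than $e(3/2)$ whenever $s<2(r/p-1)$. So the WaveD rate is not minimax anywhere in its sparse zone. In particular, the lower bound with $\nu=3/2$ mentioned in [PS10, §6] does not extend to that zone. For $r=2$ we always have $\eta_1>0$, and the one-channel rate is $n^{-s/(2s+4)}$ for every $p\ge1$.

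**Theorem 3 (three channels are necessary).** Fix $1\le r\le p<\infty$, $q$, $A$ and $M\in\{1,2\}$. For any sequence of designs $\mathbf u^{(n)}\in U^M$, the relation $R_n(\mathbf u^{(n)})=O(R_n^c)$ holds for at most $M$ values of $s$. Any $M$ prescribed values of $s$ are achieved by some sequence of designs.

The last result concerns general real kernels with multipliers $g_m(u)$. For it we use the Fourier-domain model of [PS10, §2], in which each channel is observed in white noise of level $N^{-1/2}$.

**Theorem 4 (general kernels with zeros).** Suppose that for some $\nu,z>0$, all $m\in\mathbb Z$ and all $x>0$,
$$|g_m(u)|\le C(1+|m|)^{-\nu},\qquad \operatorname{Leb}\{u\in U:|g_m(u)|\le x(1+|m|)^{-\nu}\}\le Cx^{1/z}.$$
Let $r=2$ and $s\ne(2\nu+1)(1/p-1/2)$, and fix $M>2z$. For every $\epsilon>0$ there is $C_\epsilon$ such that, for each large $n$, we have $R_n(\mathbf u)\le C_\epsilon R_n^c$ outside a subset of $U^M$ of relative measure at most $\epsilon$.

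### Ideas and credit

A boxcar measures increments of the primitive of $f$ along the rotation by $\alpha_l$. Heuristically, $M$ channels measure a gradient on an $M$-dimensional lattice, and the reconstruction noise resembles a Gaussian free field. Its variance is bounded exactly when the random walk on that lattice is transient, which means $M\ge3$. For $M\le2$ we decompose $f$ both by frequency and by the time scales of this walk, and threshold each piece pointwise.

The proofs borrow these standard devices:

- the gap principle for Diophantine sums [KN74, Ch. 2];
- level-dependent thresholds [DJ96] and their use with correlated noise [JS97];
- Hedberg's splitting argument [H72];
- the Goldenshluger–Lepski selection rule [GL11];
- $L^p\to L^r$ smoothing by Markov semigroups [V85].

## 3. Preliminaries

Constants do not depend on $n$ or on $f\in\mathcal B$, and $n$ is large.

Fix a smooth even function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $(-2,2)$. Let $S_j$ be the multiplier $\chi(m/2^j)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$. We use the Besov norm $\|(2^{js}\|\Delta_jf\|_p)_j\|_{\ell^q}$, which is equivalent to the wavelet norm. The kernel of $S_j$ has $L^1$ norm $O(1)$ and sup norm $O(2^j)$.

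Put $\delta=(1/p-1/r)_+$. Put $\omega=p/r$ if $p<r$, and $\omega=1$ otherwise. Choose $J$ with $2^J\asymp n^{1/3}$. Young's inequality gives $\|\Delta_jf\|_r\lesssim2^{-j(s-\delta)}$, so
$$\|f-S_Jf\|_r\lesssim n^{-(s-\delta)/3}\le\max\{n^{-s/(2s+3)},n^{-\beta}\}\le\rho_n. \tag{1}$$

### 3.1 Counting small multipliers

Let $\tau(m)=M^{-1}\sum_l|g_m(u_l)|^2$ and $\lambda(m)=M^{-1}\sum_l\sin^2(\pi m\alpha_l)$. Then $\tau(0)\asymp1$ and $\tau(m)\asymp\lambda(m)/m^2$ for $m\neq0$. For fixed $M$ we have $\lambda(m)\asymp\langle m\alpha\rangle^2$.

In the continuous model put $\tau(m)=\int_U|g_m(u)|^2du$. Then $\tau(m)\asymp(1+|m|)^{-2}$.

**Lemma 1.** For a fixed design of type $d$, all $K\ge1$ and all $t>0$,
$$\sum_{m=1}^Ke^{-t\lambda(m)}\lesssim Kt^{-d/2},\qquad \sum_{m=1}^K\frac1{\lambda(m)}\lesssim\begin{cases}K,&d>2,\\ K\log 2K,&d=2.\end{cases}$$

*Proof.* Suppose $0\le m<m'$ and $\langle m\alpha\rangle,\langle m'\alpha\rangle\le x$. Then $c_0(m'-m)^{-1/d}\le2x$, so $m'-m\ge(c_0/2x)^d$. Since $m=0$ is one such integer, at most $K(2x/c_0)^d$ of them lie in $[1,K]$.

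Hence the $i$-th smallest of $\lambda(1),\dots,\lambda(K)$ is at least $c(i/K)^{2/d}$. Both bounds follow by summing over $i$. ∎

### 3.2 Linear estimators

Let $\mathcal H=L^2(\mu\otimes dt)$. In the discrete model $\mu$ is the uniform probability on the channels, and in the continuous model it is Lebesgue measure on $U$. Regard $G$ as a map $L^2(\mathbb T)\to\mathcal H$. Then $G^*G$ is the multiplier $\tau$.

In the discrete model, let $Y(l,t)=y_{li}$ for $t\in((i-1)/N,i/N]$. In both models the data then have the form
$$Y=Gf+n^{-1/2}(\xi+\zeta),$$
where $\xi$ is an orthogonal projection of white noise on $\mathcal H$, and $\zeta$ is deterministic with $\|\zeta\|_{\mathcal H}\le1$.

Indeed, $\zeta=0$ in the continuous model. In the discrete model the projection is onto step functions. Since $s>1/p$, the functions in $\mathcal B$ are uniformly bounded, so the $G_uf$ are uniformly Lipschitz. Therefore $\|\zeta\|_{\mathcal H}\lesssim\sqrt n/N=M/\sqrt n\to0$.

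Let $W$ be a multiplier with real, even, finitely supported symbol $w$, with $\tau>0$ on its support. Estimate $Wf$ by
$$\widetilde{Wf}=\mathcal L_WY,\qquad \mathcal L_W=W(G^*G)^{-1}G^*.$$
The operator $\mathcal L_W\mathcal L_W^*$ has symbol $w^2/\tau$. Hence
$$\sigma(W)^2:=\frac1n\|\mathcal L_W\|^2_{\mathcal H\to L^\infty}=\frac1n\sum_m\frac{w(m)^2}{\tau(m)},\qquad \|\mathcal L_W\|_{\mathcal H\to L^2}^2=\max_m\frac{w(m)^2}{\tau(m)}. \tag{2}$$
At each point, the error $\widetilde{Wf}-Wf$ is Gaussian. Its absolute mean and its standard deviation are at most $\sigma(W)$.

### 3.3 Pointwise thresholding

A **block** of level $j$, with parameters $\sigma_b>0$ and $D_b\ge1$, is a product of multipliers $W_b=\Pi_bW_b'$ such that:

1. the kernel of $\Pi_b$ has $L^1$ norm $O(1)$ and sup norm $O(D_b)$;
2. $\sigma(W'_b)\lesssim\sigma_b$;
3. $\|W_b'f\|_p\lesssim2^{-js}$ for $f\in\mathcal B$.

Given blocks with $\sum_bW_b=S_J$ and thresholds $t_b>0$, define
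$$\hat f(x)=\sum_b\operatorname{soft}_{t_b}\big(\widetilde{W_bf}(x)\big),\qquad\operatorname{soft}_t(y)=\operatorname{sgn}(y)(|y|-t)_+ .$$
Write
$$Z_b=\widetilde{W_bf}-W_bf,\qquad \mathcal N_b=\|(|Z_b|-t_b)_+\|_r,\qquad E_b=\|\min(|W_bf|,2t_b)\|_r.$$

**Lemma 2.** We have $\|\hat f-f\|_r\le H+\mathcal N$, where
$$H=\|f-S_Jf\|_r+\Big\|\sum_b\min(|W_bf|,2t_b)\Big\|_r,\qquad\mathcal N=\sum_b\mathcal N_b .$$
Moreover,
$$E_b\lesssim\min\big\{t_b,\ \ t_b^{1-\omega}2^{-js\omega},\ \ 2^{-js}D_b^\delta\big\}, \tag{3}$$
$$[\mathcal N_b]\le C D_b\,\sigma_b\exp(-ct_b^2/\sigma_b^2). \tag{4}$$
If $r<\infty$, the factor $D_b$ in (4) may be omitted. The constants in (4) do not depend on $s,p,q,A$.

*Proof.* The first claim follows from
$$|\operatorname{soft}_t(a+y)-a|\le\min(|a|,2t)+(|y|-t)_+ .$$
This is clear for $|y|\le t$. It extends to all $y$ because $\operatorname{soft}_t$ is 1-Lipschitz.

The first bound in (3) is trivial. The second follows from $\min(|a|,2t)\le(2t)^{1-\omega}|a|^\omega$. The third follows from Young's inequality, which gives $\|\Pi_b\|_{L^p\to L^r}\lesssim D_b^\delta$.

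For $r<\infty$, (4) without $D_b$ follows by integrating the Gaussian tail at each point.

For $r=\infty$, write $Z_b=\Pi_bZ_b'$, where $Z_b'$ is the error for $W_b'$. Hölder's inequality gives $\|Z_b\|_\infty\le CD_b^{1/v}\|Z_b'\|_v$ for every $v\ge1$. Thus
$$\mathbb E\|Z_b\|_\infty^v\le D_b(C\sigma_b\sqrt v)^v .$$
It follows that $\mathbb E\exp(c\|Z_b\|^2_\infty/\sigma_b^2)\le2D_b$, which implies (4). ∎

## 4. Upper bounds in Theorem 1

### 4.1 The rate

Use the blocks $W_j=S_{j+1}\Delta_j=\Delta_j$ for $0\le j\le J$, with $D_j=2^j$. By (2) and Lemma 1 we may take
$$\sigma_j=\varepsilon2^{3j/2},\qquad \varepsilon=n^{-1/2},$$
for any design of type $d>2$. The same choice works in the continuous model. It also works after cyclic repetition, which decreases $\tau$ by at most a factor $2$.

For a BA pair, Lemma 1 allows the same $\sigma_j$ with $\varepsilon=(L/n)^{1/2}$. We treat both values of $\varepsilon$ together.

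Let $\kappa$ be a large constant. For $0\le i\le J$, let $\hat f^{(i)}$ use the thresholds
$$t_j^{(i)}=\kappa\sigma_j\sqrt{1+(j-i)_+}\,.$$
Let $H^{(i)}$ and $\mathcal N^{(i)}$ be the corresponding terms of Lemma 2. Summing (4) gives
$$[\mathcal N^{(i)}]\le C_1\sigma_i\qquad\text{if }r<\infty\text{ or }i=0. \tag{5}$$

**(i) The case $\eta>0$.** Here $r<\infty$. Choose $i$ with $\sigma_i\asymp2^{-is}$. Then $\sum_{j\le i}E_j\lesssim\sigma_i$. For $j>i$, the second bound in (3) gives
$$E_j\lesssim\sigma_i\sqrt{1+j-i}\;2^{a(j-i)},\qquad a:=\tfrac32(1-\omega)-s\omega .$$
We have $a=-p\eta/2$ if $p<r$, and $a=-s$ otherwise. So $a<0$, and the risk is $O(\sigma_i)=O(\varepsilon^{2s/(2s+3)})$.

In the other cases take $i=0$ and put $\bar\varepsilon=\varepsilon\sqrt L$. Then $2t_j^{(0)}\le\bar t_j:=C\bar\varepsilon2^{3j/2}$. The noise term (5) is $O(\varepsilon)$, which is negligible because $\beta<1/2$. Define the real number $j_1$ by
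$$\bar\varepsilon2^{3j_1/2}=2^{-j_1(s-1/p)}. \tag{6}$$

**(ii) The case $\eta<0$.** Here $p<r$ and $a>0$. By (3),
$$E_j\lesssim\bar\varepsilon^{2\beta}\min\{2^{a(j-j_1)},\,2^{-(s-\delta)(j-j_1)}\}.$$
Summing over $j$ shows that the risk is $O(\bar\varepsilon^{2\beta})$.

**(iii) The case $\eta=0$, $r=\infty$.** Here $p=\infty$, and $\sum_jE_j\lesssim\sum_j\min(\bar t_j,2^{-js})\lesssim\bar\varepsilon^{2\beta}$.

**(iv) The case $\eta=0$, $r<\infty$.** Here $p<r$, $\frac32(r-p)=sp$ and $2\beta=1-p/r$. For numbers $0\le x_j\le\bar t_j$ we claim that
$$\Big(\sum_jx_j\Big)^r\lesssim\sum_j\bar t_j^{\,r-p}x_j^p=:T^r.$$
The terms with $\bar t_j\le T$ sum to $O(T)$. The other terms satisfy $x_j\le T^{r/p}\bar t_j^{\,1-r/p}$, so they also sum to $O(T)$. This proves the claim.

Apply it pointwise and integrate:
$$\Big\|\sum_j\min(|\Delta_jf|,\bar t_j)\Big\|_r^r\lesssim\bar\varepsilon^{\,r-p}\sum_{j\le J}(2^{js}\|\Delta_jf\|_p)^p\lesssim\bar\varepsilon^{\,r-p}L^{(1-p/q)_+}.$$

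With $\varepsilon=n^{-1/2}$, these four cases and (1) give the upper bound $O(\rho_n)$.

### 4.2 Adaptation

For $r=\infty$, the estimator $\hat f^{(0)}$ is already adaptive. Let $r<\infty$. We first show that
$$\Omega:=\max_i\,(\mathcal N^{(i)}-2C_1\sigma_i)_+\quad\text{satisfies}\quad[\Omega]\lesssim n^{-1/2}. \tag{7}$$

Put $\theta=(\frac12-\frac1d)\min(1,\frac2r)\in(0,\frac12)$. The type condition gives $1/\tau(m)\lesssim(1+|m|)^{2+2/d}$. Interpolating between the two norms in (2), we get
$$n^{-1/2}\|\mathcal L_{\Delta_j}\|_{\mathcal H\to L^r}\lesssim\sigma_j2^{-\theta j}.$$
Split $\mathcal N^{(i)}=\mathcal N'+\mathcal N''$, where $\mathcal N'$ contains the levels $j\le(1+\theta/3)i$.

The variable $\mathcal N'$ has mean at most $C_1\sigma_i$. It is a Lipschitz function of the noise with constant $O(\sigma_i2^{-\theta i/2})$. Gaussian concentration gives
$$[(\mathcal N'-2C_1\sigma_i)_+]\lesssim\sigma_i\exp(-c2^{\theta i})\lesssim n^{-1/2}2^{-i}.$$
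The levels in $\mathcal N''$ satisfy $j-i\ge\theta j/4$. So (4) gives $[\mathcal N'']\lesssim n^{-1/2}2^{-i}$ when $\kappa$ is large. Summing over $i$ proves (7).

Now put $v_i=4C_1\sigma_i$ and
$$\Gamma_i=\max_{k\ge i}\big(\|\hat f^{(i)}-\hat f^{(k)}\|_r-v_k\big)_+ .$$
Let $\hat\imath$ minimize $\Gamma_i+v_i$. Since $H^{(i)}$ is nonincreasing in $i$, we have $\Gamma_i\le2H^{(i)}+2\Omega$. For every $i$,
$$\|\hat f^{(\hat\imath)}-\hat f^{(i)}\|_r\le\Gamma_{\min(i,\hat\imath)}+v_{\max(i,\hat\imath)}\le2(\Gamma_i+v_i).$$
By (5), (7) and §4.1, the risk of $\hat f^{(\hat\imath)}$ is therefore $O(\min_i(H^{(i)}+\sigma_i))=O(\rho_n)$. Neither $\kappa$ nor $C_1$ depends on $s,p,q,A$. This proves (c).

## 5. Lower bounds in Theorem 1

Fix a nonzero $\psi\in C^\infty$ supported in $(0,1)$ with $\int\psi=0$. A *bump* of level $j$ and height $h$ is a function $h\psi(2^jx-k)$. We use only levels with $2^j\le n^{1/3}\le N$.

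The primitive of a bump is supported in the same interval. So its image under $G_u$ is $O(h2^{-j})$ and is supported on two intervals of length $2^{-j}$. These contain $O(N2^{-j})$ sampling points. In both models, and for every design, moving one bump therefore costs Kullback–Leibler divergence at most $Cnh^22^{-3j}$.

A *cell* of level $j$ is a dyadic interval made of $B\ge4$ slots of length $2^{-j}$. Take disjoint cells, $\ell_j$ of them of level $j$. In each cell, independently, put one bump of height $h_j$ in a uniformly chosen slot. Assume that
$$h_j\le c_1n^{-1/2}2^{3j/2}\sqrt{\log B} \tag{8}$$
with $c_1$ small.

Fix a cell $I$ and condition on all the other cells. The $B$ remaining hypotheses have pairwise divergence at most $\frac14\log B$. They are separated by $ch_j2^{-j/r}$ in $L^r(I)$. By Fano's inequality, every test has average error probability at least $1/4$.

For $r<\infty$, adding the Bayes risks of the cells gives, for every estimator,
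$$[\,\|\hat f-f\|_r]\gtrsim\Big(\sum_j\ell_jh_j^r2^{-j}\Big)^{1/r}. \tag{9}$$
For $r=\infty$ the lower bound is $c\max_jh_j$.

Let $F_j$ be the sum of the bumps of level $j$, and fix an integer $v>s$. Bernstein's inequality, applied with the $v$-th derivative of $F_j$, gives
$$\|\Delta_iF_j\|_p\lesssim\min(1,2^{(j-i)v})\,h_j(\ell_j2^{-j})^{1/p}.$$
Hence the prior is supported in $\mathcal B$ provided that
$$\big\|\big(h_j2^{j(s-1/p)}\ell_j^{1/p}\big)_j\big\|_{\ell^q}\le c_2 \tag{10}$$
for a small $c_2$.

Put $\bar\varepsilon=(L/n)^{1/2}$. Each of the following choices satisfies (8) and (10) when $c$ is small.

*Dense choice.* Use one level with $2^j\asymp n^{1/(2s+3)}$, and take $B=4$, $\ell_j=2^{j-2}$, $h_j=c2^{-js}$. The resulting lower bound has order $n^{-s/(2s+3)}$.

*Sparse choice.* Use the level $j=\lfloor j_1\rfloor$ from (6), and take $B=2^j$, $\ell_j=1$, $h_j=c\bar\varepsilon2^{3j/2}$. The resulting lower bound has order $(L/n)^\beta$.

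*Critical choice,* for $\eta=0$, $r<\infty$ and $q>p$. Fix a compact interval of positive length inside $\big(\frac1{2s+3},\frac1{2s+3-2/p}\big)$. Use the $\asymp L$ levels $j$ for which $\log_n2^j$ lies in this interval. Take
$$h_j=c\bar\varepsilon2^{3j/2},\qquad \ell_j=\big\lfloor L^{-p/q}\,\bar\varepsilon^{\,-p}\,2^{j(1-sp-3p/2)}\big\rfloor .$$
For some $c'>0$, all these levels satisfy $\ell_j\ge1$ and $\ell_j2^{-j}\le n^{-2c'}$. Take $B\asymp n^{c'}$. The cells then have total length $o(1)$, so they can be placed disjointly in order of decreasing length.

Each entry in (10) is at most $cL^{-1/q}$. Since $\frac32(r-p)=sp$, the sum in (9) has order $L^{1-p/q}\bar\varepsilon^{\,r-p}$.

These three bounds complete the proof of Theorem 1. ∎

## 6. Upper bounds in Theorem 2

For $M=2$, apply §4.1 with $\varepsilon=(L/n)^{1/2}$. This gives the stated upper bounds when $\eta>0$ or $p=r=\infty$. It also gives $O(\sqrt L\rho_n)$ in all cases.

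The other bounds need a finer decomposition.

### 6.1 Decomposition along the random walk

Let $M\in\{1,2\}$ and define
$$Pf(x)=\frac1{4M}\sum_{l=1}^M\big(f(x+\alpha_l)+2f(x)+f(x-\alpha_l)\big).$$
The operator $P$ is a contraction on every $L^p$. Its symbol is $1-\lambda(m)\in[0,1]$.

Put $T_0=0$, $T_k=4^k$ for $k\ge1$, and $k_j=\lfloor j/M\rfloor$. For $0\le j\le J$ and $0\le k\le k_j$, define
$$\Pi_{jk}=S_{j+1}P^{T_k/2},\qquad W'_{jk}=\begin{cases}\Delta_jP^{T_k/2}(I-P^{T_{k+1}-T_k}),&k<k_j,\\ \Delta_jP^{T_k/2},&k=k_j.\end{cases}$$
The products $W_{jk}=\Pi_{jk}W'_{jk}$ telescope, so that $\sum_kW_{jk}=\Delta_j$.

**Lemma 3.** For a BA design, $W_{jk}$ is a block of level $j$ with
$$D_{jk}=2^{j-Mk},\qquad\sigma_{jk}=n^{-1/2}\,2^{3j/2+(1-M/2)k}.$$

*Proof.* Property 3 and the $L^1$ bound in property 1 hold because $P$ is a contraction. By Lemma 1 with $d=M$, the kernel of $\Pi_{jk}$ is bounded by
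$$C\sum_{|m|<2^{j+2}}e^{-4^k\lambda(m)/2}\lesssim1+2^{j-Mk}\lesssim D_{jk}.$$

Property 2 is trivial for $j=0$. For $j\ge1$, the symbol $w'$ of $W'_{jk}$ is supported on $0<|m|<2^{j+1}$ and satisfies
$$|w'(m)|\lesssim4^k\lambda(m)\,e^{-4^k\lambda(m)/2}.$$
For $k<k_j$ this follows from $1-(1-\lambda)^T\le T\lambda$. For $k=k_j$ it follows from the BA condition, which gives $4^{k_j}\lambda(m)\gtrsim1$ on the support.

Hence $w'(m)^2/\tau(m)\lesssim4^{j+k}e^{-4^k\lambda(m)/2}$. By Lemma 1, the sum over $m$ is $O(4^{j+k}2^{j-Mk})$. ∎

### 6.2 The sparse zone

Assume either that $M=1$ and $\eta_1\le0$, or that $M=2$ and $\eta<0$. Then $p<r$, $1-\omega=p\delta$ and $\eta_1=\eta+s-\delta$. So $\eta<0$ in both cases, and $a=-p\eta/2>0$.

Take $t_{jk}=\kappa\sigma_{jk}\sqrt L$. By (4), $[\mathcal N]=O(1/n)$ when $\kappa$ is large.

Let $\bar\varepsilon=(L/n)^{1/2}$ and define $j_1$ by (6). The last two bounds in (3) give
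$$E_{jk}\lesssim\bar\varepsilon^{2\beta}\min\big\{2^{a(j-j_1)+(1-M/2)p\delta k},\ \ 2^{-(s-\delta)(j-j_1)-M\delta k}\big\}.$$
For fixed $k$, the first expression increases geometrically in $j$ and the second decreases geometrically. The sum over $j$ is therefore at most a constant times their value where they cross:
$$\sum_jE_{jk}\lesssim\bar\varepsilon^{2\beta}2^{\vartheta k},\qquad\vartheta=\frac{p\delta\,\{(2-M)(s-\delta)+M\eta\}}{2(a+s-\delta)}.$$
The expression in braces equals $\eta_1$ for $M=1$ and $2\eta$ for $M=2$.

If it is negative, summing over $k$ gives risk $O((L/n)^\beta)$. If $M=1$ and $\eta_1=0$, there are $O(L)$ values of $k$, and the risk is $O(L\rho_n)$.

### 6.3 One channel with $\eta_1>0$

Put $\rho=n^{-s/(2s+4)}$ and $2^{j_0}=n^{1/(2s+4)}$. Index the blocks by $i=j-j_0$ and $v=j-k\ge0$. Then $D_{jk}=2^v$ and $\sigma_{jk}=\rho\,2^{2i-v/2}$. Take
$$t_{jk}=\kappa\sigma_{jk}\sqrt{1+v+i_+}\,.$$
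By (4), $[\mathcal N]\lesssim\rho$. The blocks with $i\le0$ contribute $\sum E_{jk}\lesssim\sum t_{jk}\lesssim\rho$.

For $i>0$ it is enough to prove
$$E_{jk}\lesssim\rho\sqrt{1+v+i}\;2^{-c(i+v)}. \tag{11}$$

If $p\ge r$, then (3) gives
$$E_{jk}\lesssim\rho\sqrt{1+v+i}\,\min\{2^{2i-v/2},\,2^{-si}\}.$$
Bound the minimum by a geometric mean with a small positive weight on the first term. This gives (11).

If $p<r$, then (3) gives
$$E_{jk}\lesssim\rho\sqrt{1+v+i}\,\min\{2^{p\delta(2i-v/2)-spi/r},\ 2^{-si+\delta v}\}.$$
Take the geometric mean with weight $2/(p+2)$ on the first term. In its exponent, the coefficient of $v$ is $0$ and the coefficient of $i$ is $-p\eta_1/(p+2)<0$. A slightly larger weight makes both coefficients negative, which gives (11).

So the risk is $O(\rho)$.

## 7. Lower bounds in Theorem 2

The lower bound $\rho_n$, and with it the sparse rate, was proved in §5. We need two more lemmas.

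**Lemma 4.** Let $1\le K<N/2$ and $V(K)=\sum_{m=1}^K1/\tau(m)\in(0,\infty]$. For $p<\infty$, uniformly over designs,
$$R_n(\mathbf u)\gtrsim\min\{K^{-s},\,(V(K)/n)^{1/2}\}.$$
For $p=\infty$ the same holds with $\max_{1\le m\le K}1/\tau(m)$ in place of $V(K)$.

*Proof.* Choose $a_m\ge0$ with $na_m^2\tau(m)\le1$ and
$$h^2:=\sum_{m\le K} a_m^2=\min\{c^2K^{-2s},\,V(K)/n\}.$$
Use the prior
$$f(x)=\sum_{m=1}^Ka_m(X_m\cos2\pi mx+X_m'\sin2\pi mx),$$
with independent standard normal $X_m,X_m'$. We have $\mathbb E\|f\|_p^p=C_ph^p$ and $\|f\|_{B^s_{p,q}}\lesssim K^s\|f\|_p$. Hence $\mathbb P(f\in\mathcal B)\ge3/4$ when $c$ is small.

The sampled images of these sines and cosines are orthogonal, with squared norms $n\tau(m)/2$. So, given the data, the $X_m$ and $X_m'$ are independent Gaussians with variances at least $1/2$. Each $f(x)$ therefore has posterior variance at least $h^2/2$.

It follows that $\mathbb P(|\hat f(x)-f(x)|\ge h/3)\ge1/2$ for every estimator and every $x$. Intersecting with $\{f\in\mathcal B\}$ and integrating over $x$ gives
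$$\mathbb E\big(\mathbf 1_{\{f\in\mathcal B\}}\|\hat f-f\|_1\big)\ge h/12 .$$
This proves the first claim. For $p=\infty$, use a single frequency, so that $\mathbb E\|f\|_\infty\lesssim h$. ∎

**One channel.** By Dirichlet's theorem, for each $K$ there is $1\le m\le K$ with $\langle m\alpha\rangle\le1/K$. If $\alpha$ is BA, then $m\ge c_0K$, so $1/\tau(m)\gtrsim K^4$. Lemma 4 with $K\asymp n^{1/(2s+4)}$ gives $R_n(\mathbf u)\gtrsim n^{-s/(2s+4)}$.

For an arbitrary fixed $\alpha$, infinitely many $m$ satisfy $\langle m\alpha\rangle\le1/m$. Taking $K=m$ gives the same bound along a subsequence of $n$.

**Lemma 5.** Let $M=2$. Put $w_m=m^2/(\lambda(m)+m^{-1/2})$ and $\Sigma(K)=\sum_{m=1}^Kw_m$. For a BA pair, $\Sigma(K)\gtrsim K^3\log K$ for all large $K$. For any fixed pair, this holds for infinitely many $K$.

*Proof.* Let $\Theta(K)=\sum_{m\le K}w_m/m^2$, and let $Q=2^k\le K^{1/8}$.

Divide $\mathbb T^2$ into $Q^2$ equal squares and apply the pigeonhole principle to $0,\alpha,\dots,K\alpha$. At least $K/Q^2-1$ integers $m\in[1,K]$ satisfy $\langle m\alpha\rangle\le1/Q$. At most $Q^4\le K^{1/2}$ of them are smaller than $Q^4$. So, for large $K$, at least $K/(2Q^2)$ of them satisfy $\lambda(m)+m^{-1/2}\le11Q^{-2}$.

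Since $1/x\gtrsim\sum_{k\ge0}4^k\mathbf 1\{x\le11\cdot4^{-k}\}$, we obtain
$$\Theta(K)\gtrsim K\log K. \tag{12}$$

For a BA pair, Lemma 1 also gives $\Theta(K)\lesssim K\log2K$. Hence, for a small fixed $\epsilon$,
$$\Sigma(K)\ge(\epsilon K)^2\big(\Theta(K)-\Theta(\epsilon K)\big)\gtrsim K^3\log K.$$

For an arbitrary pair, $\Sigma(K)=o(K^3\log K)$ would imply $\Theta(2K)-\Theta(K)=o(K\log K)$. Summing over dyadic $K$ would contradict (12). ∎

**Two channels, $p<\infty$.** We have $V(K)\gtrsim\Sigma(K)$. Apply Lemmas 4 and 5 with $n\asymp K^{2s+3}\log K$. This gives $R_n(\mathbf u)\gtrsim(L/n)^{s/(2s+3)}$.

**Two channels, $p=r=\infty$.** For $K$ as in Lemma 5, put
$$\phi(x)=\Sigma(K)^{-1}\sum_{m=1}^Kw_m\cos2\pi mx .$$
Then $\phi(0)=\|\phi\|_\infty=1$, and $\|\phi\|_2^2\le\max_{m\le K}w_m/\Sigma(K)\lesssim K^{-1/2}$. So the set $\{\phi>1/2\}$ has measure $O(K^{-1/2})$. We can therefore choose greedily at least $cK^{1/2}$ points $x_i$ with $\phi(x_i-x_k)\le1/2$ for $i\ne k$.

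Let $h=c_1K^{-s}$ with $c_1$ small. The functions $h\phi(\cdot-x_i)$ lie in $\mathcal B$ and are $h/2$-separated in sup norm. Since $\tau(m)w_m\lesssim1$, their pairwise divergences are at most $Cnh^2/\Sigma(K)$.

For $n\asymp K^{2s+3}\log^2K$, this is at most $Cc_1^2\log K$. Fano's inequality gives $R_n(\mathbf u)\gtrsim h\asymp(L^2/n)^{s/(2s+3)}$.

Both two-channel bounds hold for all large $n$ if the pair is BA, and along a subsequence for any fixed pair. This completes the proof of Theorem 2. ∎

## 8. Proof of Theorem 3

Here $\eta>0$, so $R_n^c\asymp n^{-s/(2s+3)}$. Call $s$ *good* if $R_n(\mathbf u^{(n)})=O(n^{-s/(2s+3)})$.

**Claim.** If $s$ is good, then every subsequence has a further subsequence along which, for some fixed $h\in\mathbb Z^M$,
$$\langle h\cdot\alpha^{(n)}\rangle\asymp n^{-1/(2s+3)}.$$

*Proof.* Let $K=\lfloor\epsilon n^{1/(2s+3)}\rfloor$ and apply Lemma 4 with $2K$. If $\epsilon$ is small, goodness forces the minimum in that lemma to be its second term. Thus $V(2K)\lesssim K^3$, and so
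$$\frac1K\sum_{K<m\le2K}\frac1{\Lambda(m\alpha^{(n)})}\le C,\qquad\text{where }\Lambda(x)=\frac1M\sum_l\sin^2\pi x_l. \tag{13}$$

By a diagonal argument, pass to a subsequence along which $K\langle h\cdot\alpha^{(n)}\rangle$ converges in $[0,\infty]$ for every $h\in\mathbb Z^M$. Suppose that every limit is $0$ or $\infty$. Then
$$\frac1K\sum_{K<m\le2K}e^{2\pi i\,m\,h\cdot\alpha^{(n)}}$$
tends to $1$ in the first case and to $0$ in the second.

For $t>0$, the function
$$\frac1{\Lambda+t}=\sum_{k\ge0}\frac{(1-\Lambda)^k}{(1+t)^{k+1}}$$
has nonnegative summable Fourier coefficients, because $1-\Lambda$ has nonnegative Fourier coefficients with sum $1$. Replace $1/\Lambda$ by this smaller function in (13), pass to the limit, and keep only the term $h=0$. We obtain
$$\int_{\mathbb T^M}\frac{dx}{\Lambda(x)+t}\le C\qquad\text{for all }t>0.$$
This is impossible for $M\le2$, since $\Lambda(x)\lesssim|x|^2$. So some limit lies in $(0,\infty)$, which proves the claim. ∎

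Now suppose that $s_0,\dots,s_M$ are distinct good values. Apply the claim successively. Along one subsequence we get $h_0,\dots,h_M\in\mathbb Z^M$ with
$$h_i\cdot\alpha^{(n)}\equiv x_{i,n}\pmod 1,\qquad|x_{i,n}|\asymp n^{-1/(2s_i+3)}.$$
There is a nontrivial integer relation $\sum_ia_ih_i=0$. So $\sum_ia_ix_{i,n}$ is an integer that tends to $0$, and it vanishes for large $n$. But its nonzero terms have distinct orders of magnitude. This contradiction shows that at most $M$ values are good.

For the converse, let $s_1,\dots,s_M$ be given. Choose $K_l=2^{j_l+1}\asymp n^{1/(2s_l+3)}$. Fix a rational $x_0$ with denominator $Q$ in the interior of $2U$, and put
$$\alpha_l=x_0+\frac1{2QK_l}.$$
For $1\le m\le K_l$, the distance from $m\alpha_l$ to $Q^{-1}\mathbb Z$ is $m/(2QK_l)$. Hence $\tau(m)\gtrsim K_l^{-2}$ for $|m|\le K_l$.

By (2), when $s=s_l$ the linear estimator $\widetilde{S_{j_l}f}$ has risk at most
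$$C\big(K_l^{-s_l}+(K_l^3/n)^{1/2}\big)\lesssim n^{-s_l/(2s_l+3)}.$$
So each $s_l$ is good. ∎

## 9. Proof of Theorem 4

Put $\nu'=\nu+\frac12$.

- If $s>2\nu'(1/p-1/2)$, choose $2^{j_*}\asymp n^{1/(2s+2\nu')}$ and put $\rho=2^{-j_*s}$.
- Otherwise choose $2^{j_*}\asymp(n/L)^{1/(2s-2/p+2\nu')}$ and put $\rho=2^{-j_*(s-1/p+1/2)}$.

Theorem 1 of [PS10] gives $R_n^c\gtrsim\rho$ whenever $\int_U|g_m|^2\,du\lesssim|m|^{-2\nu}$, which holds here.

Let $\mathbf u$ be uniform on $U^M$. If $\tau(m)\le x^2(1+|m|)^{-2\nu}$, then $|g_m(u_l)|\le\sqrt M\,x(1+|m|)^{-\nu}$ for every $l$. This event has probability $O(x^{M/z})$. Since $M/z>2$, it follows that $\mathbb E(1/\tau(m))\lesssim(1+|m|)^{2\nu}$. Therefore
$$X=\sum_{j\ge0}\frac{2^{-2\nu'j}}{(1+|j-j_*|)^2}\sum_{|m|<2^{j+1}}\frac1{\tau(m)}$$
has bounded expectation.

Outside a set of probability $\epsilon$ we have $X\le C/\epsilon$. For such designs, $\Delta_j$ is a block with
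$$\sigma_j=(1+|j-j_*|)\,n^{-1/2}2^{\nu'j}.$$

Now repeat cases (i) and (ii) of §4.1, with $\zeta=0$, with $\nu'$ in place of $3/2$, and with $2^J\asymp n^{1/(2\nu')}$. The truncation error is $O(\rho)$ as in (1). The noise term in case (ii) becomes $O(Ln^{-1/2})=o(\rho)$. Every other series decays geometrically in $|j-j_*|$, so the factor $1+|j-j_*|$ changes only the constant. Hence $R_n(\mathbf u)\le C_\epsilon\rho$. ∎

**Example.** Let the kernel be the periodization of $k(t/u)$, where $k$ is a compactly supported step function with $D$ jumps and $\int k\neq0$. For $m\ne0$, the function $F_m(u)=2\pi i m\,g_m(u)$ is a sum of $D$ exponentials with purely imaginary exponents. The integral $\int_U|F_m|^2$ is positive and has a positive limit as $|m|\to\infty$. So $\inf_{m\ne0}\sup_U|F_m|>0$.

The Turán–Nazarov inequality [N93] states that, for measurable $E\subset U$,
$$\sup_U|F_m|\le(C|U|/|E|)^{D-1}\sup_E|F_m|.$$
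Thus Theorem 4 applies with $\nu=1$ and $z=D-1$, and $2D-1$ channels suffice. The boxcar is the case $D=2$.
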